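\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Engel elements in division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $y$ of a group is left Engel if for every $x$ some commutator $[\dots[[x,y],y],\dots,y]$ is trivial, and bounded left Engel if the length of this commutator can be chosen independently of $x$. We prove that bounded left Engel elements of the multiplicative group of an arbitrary division ring $D$ are central. The same holds for all left Engel elements if $D$ has a nontrivial valuation. In general, a noncentral left Engel element must have infinitely many commuting conjugates that are algebraically independent over the centre. It follows that a division ring with Engel multiplicative group is commutative if it has a nontrivial valuation, or at least one maximal subfield of finite transcendence degree over the centre. We do not settle the question without these hypotheses.
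\end{abstract}

\maketitle

\section{Introduction}

For elements of a group we write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. We put $[x,{}_0y]=x$ and $[x,{}_{n+1}y]=[[x,{}_ny],y]$. The multiplicative group of a division ring $D$ is denoted by $D^*$ and its centre by $Z(D)$. Subfields are always commutative.

An element $y$ of a group $G$ is \emph{left Engel} if for each $x\in G$ there is $n=n(x)$ with $[x,{}_ny]=1$. It is \emph{left $n$-Engel} if a single $n$ serves for all $x$, and \emph{bounded left Engel} if it is left $n$-Engel for some $n$. A group is \emph{Engel} (\emph{$n$-Engel}) if all its elements are left Engel (left $n$-Engel).

We prove that left Engel elements of $D^*$ are central for two large classes of division rings, and that bounded left Engel elements are central in every division ring. Valued division rings are dealt with first, in Theorem~\ref{t-val}. This case is an ingredient in the proof of Theorem~\ref{t-tower}, which concerns arbitrary division rings. Theorem~\ref{t-bounded} on bounded Engel elements is then derived from Theorem~\ref{t-tower}.

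Huzurbazar \cite{huz} showed in 1960 that $D$ is commutative if $D^*$ is locally nilpotent. By Golod's examples, Engel groups need not be locally nilpotent, and it is an open problem whether $D$ must be commutative if $D^*$ is merely Engel. The same question is asked for Engel subnormal subgroups of $D^*$, which are expected to be central.

The positive results known to us come from two sources. The first is the theory of linear groups, which applies when finitely generated division subrings are finite-dimensional over their centres; see Ramezan-Nassab and Kiani \cite{rk}. The second is specialization of a central variable, a method going back to Amitsur \cite{ami}. It requires a large centre: an infinite one for the $n$-Engel condition and an uncountable one for the unbounded condition. For instance, Chiba \cite{chi} proved that $D^*$ contains a nonabelian free group if $D$ is noncommutative with uncountable centre. See Bien and Ramezan-Nassab \cite{br} for subnormal subgroups, and Artemovych and Bovdi \cite{ab} for related results on rings. Our theorems concern individual elements and assume nothing about the size of the centre.

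\begin{theorem}\label{t-val}
If a division ring $D$ has a nontrivial valuation, then every left Engel element of $D^*$ is central.
\end{theorem}

The value group need not be abelian, and the residue division ring is arbitrary. The theorem therefore covers Mal'cev--Neumann series rings of nontrivial ordered groups, free fields, and division rings of fractions of skew polynomial rings. It also covers Cohn's division rings containing the enveloping algebras of arbitrary Lie algebras. These constructions are described in \cite{cohn}.

\begin{theorem}\label{t-tower}
Let $D$ be a division ring and $y$ a noncentral left Engel element of $D^*$. Then there are pairwise commuting conjugates $y=y_0,y_1,y_2,\dots$ of $y$ that are algebraically independent over $Z(D)$. In particular, a left Engel element that is algebraic over $Z(D)$ is central.
\end{theorem}

The last assertion does not reduce to linear groups, since algebraic division rings need not be locally finite-dimensional \cite{kur}.

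\begin{theorem}\label{t-bounded}
In every division ring $D$, all bounded left Engel elements of $D^*$ are central.
\end{theorem}

By Heineken's lemma \cite[12.3.1]{rob}, the inverse of a (bounded) right Engel element is (bounded) left Engel. So the three theorems hold for right Engel elements as well.

A \emph{left Engel sink} of $y\in G$ is a subset of $G$ that, for each $x\in G$, contains $[x,{}_ny]$ for all large $n$; see Khukhro and Shumyatsky \cite{ks}. We show that an element of $D^*$ with a finite left Engel sink is left Engel. This gives the following statement on subnormal subgroups.

\begin{corollary}\label{c-sub}
Let $N$ be a subnormal subgroup of $D^*$, where $D$ is a division ring.
\begin{itemize}
\item[\rm (a)] If $N$ is $n$-Engel for some $n$, then $N$ is central in $D^*$.
\item[\rm (b)] Suppose that $D$ has a nontrivial valuation, or that every subfield of $D$ containing $Z(D)$ has finite transcendence degree over $Z(D)$. If $N$ is Engel, or more generally if every element of $N$ has a finite left Engel sink in $N$, then $N$ is central in $D^*$.
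\end{itemize}
\end{corollary}

Subnormality cannot be omitted. In the division ring of fractions of a quantum plane, where $uv=qvu$ with $q\ne 1$ central, the subgroup $\langle u,v\rangle$ is nilpotent and noncentral.

When the whole multiplicative group is Engel, a condition on a single subfield is enough.

\begin{corollary}\label{c-whole}
Let $D$ be a division ring such that $D^*$ is an Engel group. If $D$ has a nontrivial valuation, or has a maximal subfield of finite transcendence degree over $Z(D)$, then $D$ is commutative.
\end{corollary}

Thus the bounded case is settled completely, but we fall short of solving the unbounded problem in general. What remains open is the case in which every noncommutative division subring has no nontrivial valuation, has countable centre, and has only maximal subfields of infinite transcendence degree over that centre.

\section{Preliminaries}

We use without comment that a left Engel (left $n$-Engel) element keeps this property under conjugation and in every subgroup containing it. The centralizer of a subset $X$ in a division ring $D$ is denoted by $C_D(X)$; it is a division subring.

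\subsection*{Commuting conjugates}
For $y\in D^*$ we put
$$
A(y)=\{a\in D^*\mid y^a\ne y \text{ and } y^a \text{ commutes with } y\}.
$$
Part (a) of the next lemma is the usual device of passing to the last nontrivial Engel commutator.

\begin{lemma}\label{l-A}
Let $y\in D^*$ and $C=C_D(y)$.
\begin{itemize}
\item[\rm (a)] If $y$ is noncentral and left Engel, then $A(y)$ is nonempty.
\item[\rm (b)] If $a\in A(y)$, then $a^y=ac$ for some $c\in C^*$, $c\ne 1$.
\item[\rm (c)] If $a\in A(y)$ and $\mu\in C^*$, then $\mu a\in A(y)$ and $a^{-1}\in A(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $[a,y]=(y^a)^{-1}y$. Hence $a\in A(y)$ if and only if $[a,y]$ is an element of $C$ different from $1$. Since $a^y=a[a,y]$, this gives (b).

For (a), take $x\in D\setminus C$ and the least $n$ with $[x,{}_ny]=1$. Then $n\geq 2$ and $[x,{}_{n-2}y]\in A(y)$.

For (c), note that $y^{\mu a}=y^a$, and that conjugation by $a^{-1}$ takes the pair $y^a,\,y$ to the pair $y,\,y^{a^{-1}}$.
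\end{proof}

\subsection*{Valuations}
A \emph{valuation} of $D$ is a map $x\mapsto |x|$ from $D$ to $\Gamma\cup\{0\}$, where $\Gamma$ is a totally ordered, not necessarily abelian, group and $0$ is smaller than all elements of $\Gamma$. It is required that $|x|=0$ only for $x=0$, and that
$$
|xx'|=|x||x'|,\qquad |x+x'|\leq\max\{|x|,|x'|\}.
$$
The valuation is \emph{nontrivial} if the set $\m=\{x\in D\mid |x|<1\}$ contains a nonzero element.

Integers have value at most $1$, and $|x+x'|=|x|$ whenever $|x'|<|x|$. Since the order of $\Gamma$ is invariant under conjugation, $1+\m$ is a normal subgroup of $D^*$. A valuation of an Ore domain with cyclic value group extends to its division ring of fractions by the rule $|fg^{-1}|=|f||g|^{-1}$; see \cite{cohn}.

\subsection*{Finite-dimensional division algebras}
The following lemma combines known results.

\begin{lemma}\label{l-fd}
If a division ring $E$ is finite-dimensional over a central subfield, then every left Engel element of $E^*$ is central.
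\end{lemma}

\begin{proof}
The group $E^*$ is linear over a field. By Gruenberg's theorem \cite{gru}, the left Engel elements of a linear group form a locally nilpotent normal subgroup. By Zassenhaus' theorem \cite[Chapter~3]{weh}, a locally soluble linear group is soluble. By Stuth's theorem \cite{stu}, a soluble normal subgroup of the multiplicative group of a division ring is central.
\end{proof}

\section{Valued division rings}

Throughout this section $D$ is a division ring with a valuation, $y\in D^*$, and $C=C_D(y)$. We define additive maps $D\to D$ by
$$
\sigma(x)=y^{-1}xy,\qquad \delta(x)=\sigma(x)-x.
$$
They commute, and $\delta(uw)=\delta(u)\sigma(w)+u\delta(w)$. Iterating this rule gives
\begin{equation}\label{e-leib}
\delta^i(uw)=\sum_{l=0}^{i}\binom il\,\delta^l(u)\;\sigma^l\delta^{i-l}(w).
\end{equation}
For $z\ne -1$ we have
\begin{equation}\label{e-step}
[1+z,y]=1+z',\qquad\text{where}\quad (1+z)z'=\delta(z).
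\end{equation}

To first order, the map $z\mapsto z'$ is $\delta$. However, an error term that is negligible at one step could dominate at a later one. We exclude this by keeping track of the values of all the elements $\delta^i(z)$ at once.

Fix $e\in C^*$ and put $\e=|e|$. We call $z\in D$ \emph{steady} if
$$
0<|z|<1\qquad\text{and}\qquad |\delta^i(z)|=|z|\e^i\quad\text{for all }i\geq 0.
$$

\begin{lemma}\label{l-steady}
If $z$ is steady, then so is the element $z'$ defined by \eqref{e-step}.
\end{lemma}

\begin{proof}
Since $1+\m$ is normal in $D^*$, we have $|z'|<1$. It remains to prove that
\begin{equation}\label{e-ind}
|\delta^i(z')|=|z|\e^{i+1}\qquad\text{for all }i\geq 0.
\end{equation}
Indeed, for $i=0$ this says that $|z'|=|z|\e\ne 0$, and then $|\delta^i(z')|=|z'|\e^i$ for all $i$.

We use induction on $i$. Applying $\delta^i$ to the equation $z'+zz'=\delta(z)$ and using \eqref{e-leib}, we obtain
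\begin{equation}\label{e-rec}
(1+z)\,\delta^i(z')=\delta^{i+1}(z)-\sum_{l=1}^{i}\binom il\,\delta^l(z)\;\sigma^l\delta^{i-l}(z').
\end{equation}
The sum is empty for $i=0$. For $1\leq l\leq i$, the induction hypothesis gives
$$
|\delta^{i-l}(z')|=|z|\e^{i-l+1}<\e^{i-l+1}.
$$
Conjugation by $|y|$ preserves the order of the value group, and it fixes $\e$ because $e$ commutes with $y$. Hence also $|\sigma^l\delta^{i-l}(z')|<\e^{i-l+1}$.

Every term of the sum in \eqref{e-rec} therefore has value strictly less than
$$
|z|\e^l\e^{i-l+1}=|z|\e^{i+1}=|\delta^{i+1}(z)|.
$$
So the right-hand side of \eqref{e-rec} has value $|z|\e^{i+1}$. As $|1+z|=1$, this proves \eqref{e-ind}.
\end{proof}

\begin{proposition}\label{p-never}
If $a\in A(y)$ and $|a|<1$, then $[1+a,{}_ny]\ne 1$ for all $n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l-A}(b) we have $\sigma(a)=ac$ with $1\ne c\in C^*$. Take $e=c-1$. Since $\sigma(e)=e$, we have $\delta^i(a)=ae^i$ for all $i$, so $a$ is steady. By Lemma~\ref{l-steady}, all the elements $[1+a,{}_ny]-1$ are steady, and in particular nonzero.
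\end{proof}

The condition $|a|<1$ is essential. In the rational quaternions, which carry a $2$-adic valuation, we have $j\in A(i)$, while $[1+j,i]=-j$ and $[1+j,{}_3i]=1$.

\begin{proof}[Proof of Theorem~\ref{t-val}]
Suppose that the valuation is nontrivial and that $y$ is a noncentral left Engel element.

We first find a nonzero element of $C\cap\m$. Take any nonzero $z\in\m$. All terms of the sequence $[1+z,{}_ny]$, $n\geq 0$, lie in $1+\m$. The initial term is different from $1$, and the sequence eventually reaches $1$. Its last term different from $1$ commutes with $y$, so it has the form $1+\mu$ with $0\ne\mu\in C\cap\m$.

Now choose $a\in A(y)$ by Lemma~\ref{l-A}(a). By Lemma~\ref{l-A}(c), we may replace $a$ by $a^{-1}$ if $|a|>1$, and by $\mu a$ if $|a|=1$. Thus we may assume that $|a|<1$. Then Proposition~\ref{p-never} contradicts the assumption that $y$ is left Engel.
\end{proof}

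\section{Arbitrary division rings}

In this section we prove Theorem~\ref{t-tower}. Although $D$ may have no nontrivial valuation, Theorem~\ref{t-val} can be applied to suitable division subrings.

\begin{lemma}\label{l-norm}
Let $y$ be a left Engel element of $D^*$, and let $K$ be a subfield containing $y$. If $a\in D^*$ normalizes $K$, then $y^a=y$.
\end{lemma}

\begin{proof}
Let $\theta$ be the automorphism $k\mapsto k^a$ of $K$, so that $ka=a\theta(k)$ for $k\in K$.

Suppose first that $\theta$ has infinite order. We claim that the powers of $a$ are right linearly independent over $K$. Otherwise, take a nontrivial relation $\sum_i a^ik_i=0$ with as few nonzero terms as possible. There are two indices $r\ne s$ with $k_r,k_s\ne 0$. Choose $k\in K$ with $\theta^r(k)\ne\theta^s(k)$. Multiply the relation by $k$ on the left and subtract the relation multiplied by $\theta^r(k)$ on the right. The result,
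$$
\sum_i a^i\big(\theta^i(k)-\theta^r(k)\big)k_i=0,
$$
is a shorter nontrivial relation. This proves the claim.

Thus the subring generated by $K$ and $a$ is a skew polynomial ring over $K$. It is an Ore domain, so the division subring $E$ generated by $K$ and $a$ is its ring of fractions. The degree of the lowest term in $a$ defines a nontrivial valuation of $E$. By Theorem~\ref{t-val}, the element $y$ is central in $E$.

Suppose now that $\theta$ has finite order $r$. Then $a^r$ centralizes $K$, and so $L=K(a^r)$ is a field. Conjugation by $a$ is an automorphism of $L$ of order $r$, whose fixed field $L_0$ satisfies $[L:L_0]=r$. The subring
$$
E=L+aL+\dots+a^{r-1}L
$$
is a finite-dimensional $L_0$-algebra without zero divisors, and hence a division ring. By Lemma~\ref{l-fd}, the element $y$ is central in $E$.

In both cases $y$ commutes with $a$.
\end{proof}

The next lemma shows that a noncentral left Engel element reproduces itself inside its own centralizer.

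\begin{lemma}\label{l-key}
Let $y$ be a noncentral left Engel element of $D^*$, and let $C=C_D(y)$. Then some conjugate of $y$ in $D^*$ is a noncentral element of $C$.
\end{lemma}

\begin{proof}
Choose $a\in A(y)$ by Lemma~\ref{l-A}(a), so that $y^a\in C$. Suppose that $y^a$ belongs to the field $K=Z(C)$. Then $C\subseteq C_D(y^a)=C^a$.

Every element of $D$ centralizing $C$ commutes with $y$, and so lies in $C$. Hence $K=C_D(C)$. It follows that
$$
K^a=C_D(C^a)\subseteq C_D(C)=K.
$$
Therefore the fields $a^jKa^{-j}$, $j\geq 0$, form an ascending chain. Their union is a subfield that contains $y$ and is normalized by $a$. Lemma~\ref{l-norm} now gives $y^a=y$, contrary to the choice of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-tower}]
We construct division subrings $D=D_0\supset D_1\supset\cdots$ and elements $y=y_0,y_1,\dots$ such that $y_i$ is a noncentral left Engel element of $D_i^*$. Given $D_i$ and $y_i$, put $D_{i+1}=C_{D_i}(y_i)$. By Lemma~\ref{l-key} applied to $D_i$, there is a conjugate $y_{i+1}$ of $y_i$ in $D_i^*$ that is a noncentral element of $D_{i+1}$. It is left Engel in $D_i^*$, and therefore in $D_{i+1}^*$.

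If $j>i$, then $y_j\in D_{i+1}$. So the elements $y_0,y_1,\dots$ commute pairwise. Since $D_j=C_D(y_0,\dots,y_{j-1})$, we have
\begin{equation}\label{e-centre}
Z(D)(y_0,\dots,y_{j-1})\subseteq Z(D_j).
\end{equation}
As $y_j\notin Z(D_j)$, the elements $y_0,y_1,\dots$ are distinct.

Suppose that some $y_i$ is a root of a nonzero polynomial $f$ over $Z(D_i)$. For $j\geq i$ the element $y_j$ is conjugate to $y_i$ in $D_i^*$, and so it is also a root of $f$. Then $f$ has infinitely many roots in the field $Z(D_i)(y_i,y_{i+1},\dots)$, which is impossible.

Thus every $y_i$ is transcendental over $Z(D_i)$. By \eqref{e-centre}, the elements $y_0,y_1,\dots$ are algebraically independent over $Z(D)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-whole}]
The valued case is contained in Theorem~\ref{t-val}. Let $K$ be a maximal subfield of $D$ with a finite transcendence basis $k_1,\dots,k_r$ over $Z(D)$, and suppose that $D$ is noncommutative.

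In a noncommutative division ring with Engel multiplicative group, the centralizer of every element is noncommutative. This is obvious for a central element, and follows from Lemma~\ref{l-key} for a noncentral one. Applying this $r$ times, we see that $E=C_D(k_1,\dots,k_r)$ is noncommutative.

The ring $E$ contains $K$, and $Z(E)$ contains $Z(D)(k_1,\dots,k_r)$. So all elements of $K$ are algebraic over $Z(E)$. By Theorem~\ref{t-tower} applied to $E$, they are central in $E$. But the maximal subfield $K$ is its own centralizer in $D$. Hence $E=K$, a contradiction.
\end{proof}

\section{Bounded Engel elements and Engel sinks}

We begin with a specialization argument of the classical kind \cite{ami}. The required nonvanishing is supplied by Proposition~\ref{p-never}.

\begin{lemma}\label{l-spec}
Let $y\in D^*$, $a\in A(y)$, and $n\geq 1$. Then there are only finitely many $\lambda\in Z(D)$ such that $[1+\lambda a,{}_ny]=1$.
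\end{lemma}

\begin{proof}
Note that $1+\lambda a\ne 0$, because $a$ is noncentral. Let $t$ be a central indeterminate, and let $D(t)$ be the division ring of fractions of the Ore domain $D[t]$.

For $\lambda\in Z(D)$, evaluation at $\lambda$ is a homomorphism $D[t]\to D$ with kernel generated by the central element $t-\lambda$. The order of vanishing at $\lambda$ thus defines a valuation $|\cdot|_\lambda$ of $D(t)$. Its valuation ring $R_\lambda$ consists of the fractions $fg^{-1}$ with $g(\lambda)\ne 0$, and the residue homomorphism $R_\lambda\to D$ extends evaluation at $\lambda$. A nonzero polynomial has only finitely many central roots. Therefore every nonzero element of $D(t)$ is a unit of $R_\lambda$ for all but finitely many $\lambda$.

In $D(t)$ we have $ta\in A(y)$ and $|ta|_0<1$. By Proposition~\ref{p-never},
$$
h=[1+ta,{}_ny]-1\ne 0.
$$
The elements $1+ta$ and $y$ are units of every $R_\lambda$. So $h\in R_\lambda$, and the residue of $h$ is $[1+\lambda a,{}_ny]-1$. This residue is nonzero whenever $h$ is a unit of $R_\lambda$, that is, for all but finitely many $\lambda$.
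\end{proof}

Together with Lemma~\ref{l-A}(a), this shows that $Z(D)$ is countable if $D^*$ has a noncentral left Engel element. It also shows that $Z(D)$ is finite if $D^*$ has a noncentral bounded left Engel element. We dispose of a finite centre by passing to a centralizer.

\begin{proof}[Proof of Theorem~\ref{t-bounded}]
Suppose that $y$ is a noncentral left $n$-Engel element of $D^*$, and put $C=C_D(y)$. By Theorem~\ref{t-tower}, the element $y$ is transcendental over $Z(D)$. Since $y\in Z(C)$, the field $Z(C)$ is infinite.

By Lemma~\ref{l-key}, some conjugate $y_1$ of $y$ is a noncentral element of $C$. It is left $n$-Engel in $C^*$. By Lemma~\ref{l-A}(a) applied to $C$, there is $a\in A(y_1)\cap C$. Then $[1+\lambda a,{}_ny_1]=1$ for all $\lambda\in Z(C)$. This contradicts Lemma~\ref{l-spec} applied to $C$.
\end{proof}

In the last lemma we use the observation, familiar from \cite{ks}, that the centralizer of an element permutes its smallest Engel sink.

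\begin{lemma}\label{l-sink}
An element $y\in D^*$ that has a finite left Engel sink in $D^*$ is left Engel.
\end{lemma}

\begin{proof}
Let $P$ be the set of all $s\in D^*$ such that $[s,{}_ny]=s$ for some $n\geq 1$. This set is contained in every left Engel sink of $y$, so it is finite. Every sequence $[x,{}_ny]$ eventually stays in a finite set. It is therefore eventually periodic, and so enters $P$. Hence it suffices to prove that $P\subseteq C=C_D(y)$, since then $P=\{1\}$.

Let $s\in P$, and let $B$ be the centralizer of $s$ in $C$. The group $C^*$ permutes $P$ by conjugation, so $B^*$ has finite index in $C^*$. Suppose that there is $u\in C\setminus B$.

The elements $u+b$, for $b\in B$, lie in distinct left cosets of $B^*$. Indeed, if $u+b=(u+b')\beta$ with $\beta\in B^*$, then $u(1-\beta)\in B$, which forces $\beta=1$ and $b=b'$. So $B$ is finite, and then $C$ is finite too.

In particular, $Z(D)(y)$ is a finite field. By the double centralizer theorem \cite[\S 15]{lam}, the ring $D$ has finite dimension over the centralizer $C$ of this field. Thus $D$ is finite, and hence commutative by Wedderburn's theorem. This contradicts $B\ne C$.

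We conclude that $B=C$. Since $y\in C$, it follows that $s$ commutes with $y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-sub}]
Let $N=N_0\trianglelefteq N_1\trianglelefteq\dots\trianglelefteq N_d=D^*$, and let $y\in N$. Then $[x,{}_dy]\in N$ for every $x\in D^*$.

If $N$ is $n$-Engel, then $y$ is left $(n+d)$-Engel in $D^*$, and (a) follows from Theorem~\ref{t-bounded}.

Under the hypotheses of (b), a finite left Engel sink of $y$ in $N$ is also a left Engel sink of $y$ in $D^*$. By Lemma~\ref{l-sink}, the element $y$ is left Engel in $D^*$. It is central by Theorem~\ref{t-val} or Theorem~\ref{t-tower}.
\end{proof}

\end{document}
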